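\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Saving half a color in $K_\Delta$-free graphs\\ of maximum degree $\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brooks' Theorem shows that $\Delta$ colors suffice for a $K_\Delta$-free graph of maximum degree $\Delta\ge 3$.
Edwards and King conjectured that for $\Delta\in\{6,7,8\}$, its fractional chromatic number is at most $\Delta-1/2$.
We prove this bound for all $\Delta\ge 6$. It is best possible for the three degrees in the conjecture,
where the best previous bound was $\Delta-1/8$.
\end{abstract}

\section{Introduction}

Consider a graph $G$ with maximum degree $\Delta(G)\le\Delta$ and clique number $\omega(G)\le\Delta-1$, where $\Delta\ge 3$.
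Brooks' Theorem~\cite{brooks} gives $\chi(G)\le\Delta$, and Borodin and Kostochka~\cite{bk} conjectured that
one color can be saved when $\Delta\ge 9$. Reed~\cite{reed} proved this for large $\Delta$, and Chen~\cite{chen} recently
did so for $\Delta\ge 750$. For $\Delta\le 8$ a whole color cannot always be saved, but one can hope to save a part of it.
A \emph{fractional $k$-coloring} assigns to each vertex a subset of $[0,k)$ of measure $1$, with
disjoint sets on adjacent vertices. The least $k$ for which one exists is the \emph{fractional chromatic number} $\chi_f(G)$.

Albertson, Bollob\'as and Tucker~\cite{abt} found two graphs for which nothing can be saved, namely $C_8^2$ for $\Delta=4$ and
$C_5\boxtimes K_2$ for $\Delta=5$. Let $f(\Delta)$ be the infimum of $\Delta-\chi_f(G)$ over all other connected graphs $G$ as above.
Dvo\v{r}\'ak, Sereni and Volec~\cite{dsv} proved that $f(3)=1/5$. For $\Delta\ge 4$, King, Lu and Peng~\cite{klp} showed that $f(\Delta)\ge 2/67$.
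Edwards and King~\cite{ek} obtained lower bounds of approximately $0.045$, $0.090$ and $0.114$ for $\Delta=6,7,8$,
and bounds between $0.13$ and $0.2$ for $9\le\Delta\le 1000$. Later, Hu and Peng~\cite{hp} proved that $f(\Delta)\ge 1/8$ for all $\Delta\ge 4$.

Edwards and King~\cite[Conjecture 1]{ek} conjectured that the correct value for $\Delta\in\{6,7,8\}$ is $1/2$. We confirm their conjecture.

\begin{theorem}\label{thm-main}
Let $\Delta\ge 6$ be an integer. If $G$ is a graph with $\Delta(G)\le\Delta$ and $\omega(G)\le\Delta-1$, then $\chi_f(G)\le\Delta-1/2$.
\end{theorem}

This also improves the bounds above for $9\le\Delta<750$. Together with the examples from~\cite{ek}, it gives the following
exact values, both for the fractional chromatic number and for the independence number $\alpha$.

\begin{corollary}\label{cor-sharp}
If $\Delta\in\{6,7,8\}$, then $f(\Delta)=1/2$, and the minimum of $\alpha(G)/|V(G)|$ over graphs $G$ with $\Delta(G)\le\Delta$ and
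$\omega(G)\le\Delta-1$ is $2/(2\Delta-1)$.
\end{corollary}

Among the degrees below $9$, this leaves only $\Delta=4$ and $\Delta=5$, for which the conjectured value of $f$ is $1/3$~\cite{klp}.
We do not address these two cases.

Theorem~\ref{thm-main} reduces to the case $\Delta=6$. There, the difficulty lies in the cliques of size $5$: in their absence, one can use
the bound $\chi_f(G)\le(\Delta(G)+\omega(G)+1)/2$ of Molloy and Reed~\cite[Section 21.3]{mr}.
We treat these cliques using an idea from the work of Dvo\v{r}\'ak and Lidick\'y~\cite[Lemma 4]{dl} on graphs with independence number close to $|V(G)|/\Delta$.
They delete a large clique, and spend the degree that this frees on an edge between two of its neighbors.
The edge guarantees that every independent set of the smaller graph extends to the clique.

In our setting, each vertex of the clique can have two outside neighbors, and a matching on these neighbors no longer gives such a guarantee.
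We therefore spend the freed degree differently. After deleting all cliques of size $5$, we generate a random independent set
by a Markov chain, whose rates imitate the counting in the proof of Molloy and Reed.
A vertex that lost a neighbor can afford to be removed from the set more often, and the deleted cliques use these
removals to keep one of their vertices available.

Section~\ref{sec-free} describes the graph that remains when the cliques are deleted. Section~\ref{sec-chain} analyzes the
Markov chain, and Section~\ref{sec-between} deals with edges joining two cliques. Theorem~\ref{thm-main} and Corollary~\ref{cor-sharp} follow in
Section~\ref{sec-main}.

\section{Vertices outside the large cliques}\label{sec-free}

Suppose that Theorem~\ref{thm-main} fails for $\Delta=6$, and let $G$ be a counterexample with the fewest vertices.
By Brooks' Theorem, $\Delta(G)=6$. We call a clique of size $5$ \emph{large}. The following is the case $\Delta=6$, $\epsilon=1/2$
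of the structural lemma of Edwards and King.

\begin{lemma}[{\cite[Section 3]{ek}}]\label{lemma-ek}
The large cliques of $G$ are pairwise disjoint, and each vertex outside a large clique has at most one neighbor in it.
\end{lemma}

We need to exclude two further configurations. We write $F_1\vee F_2$ for the complete join of $F_1$ and $F_2$,
and $|L|$ for the measure of a set $L$ of colors.

\begin{lemma}\label{lemma-red}
Neither $K_2\vee C_5$ nor $K_3\vee\overline{K_3}$ is an induced subgraph of $G$.
\end{lemma}
\begin{proof}
If $F$ is such a subgraph, then $G-V(F)$ has a fractional $11/2$-coloring. We show that it extends to $F$, which is a contradiction.

Suppose first that $F=K_2\vee C_5$. The vertices of $K_2$ have no neighbors outside $F$, so it suffices to color the cycle
using colors of total measure at most $7/2$. Fix a list of available colors of measure $7/2$ at each vertex of the cycle.
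Let $\Gamma$ be the intersection of the five lists, and let $\gamma=|\Gamma|$. If $\gamma\ge 5/2$, we color the cycle from a subset of
$\Gamma$ of measure $5/2$. Otherwise, we divide $\Gamma$ equally among the five non-adjacent pairs of the cycle, and set
$$\theta=\frac{2-4\gamma/5}{7/2-\gamma}\le\frac47.$$
Each proper subset $P$ of the cycle induces a bipartite graph. Take a $\theta$-fraction of the colors that appear
exactly in the lists of the vertices of $P$, and give half of them to each side of a bipartition of $P$.
Every vertex receives measure $2\gamma/5+\theta(7/2-\gamma)/2=1$. The colors used have measure at most
$\gamma+\theta(11/2-\gamma)=2+\gamma/5+2\theta$, which is less than $7/2$ for $\gamma\le 3/2$.
As each color of $\Gamma$ is used twice, their measure is also at most $5-\gamma$, which settles the case $\gamma\ge 3/2$.

Now let $F$ be the join of a triangle $v_1v_2v_3$ with an independent set $\{x_1,x_2,x_3\}$. The available colors have measure at least $9/2$
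at each $v_i$ and at least $5/2$ at each $x_i$. Fix a set $L$ of measure $9/2$ available at $v_1$. It suffices to color
$x_1$, $x_2$ and $x_3$ so that the colors they use in $L$ have measure at most $3/2$. Indeed, they then use measure at most $5/2$ in total.
This leaves measure at least $2$, $2$ and $3$ at $v_3$, $v_2$ and $v_1$, and we color these vertices greedily in this order.

We can assume that each $x_i$ has a list $L_i\subseteq L$ of measure $5/2$: its colors outside $L$ can be temporarily replaced by further colors
of $L$, and undoing this replacement only decreases the set of colors used in $L$. Let $t=|L_1\cap L_2\cap L_3|$.
We can assume that $t<1$, and we give this intersection to all three vertices. Let $a_{ij}$ be the measure of the colors
that belong to $L_i$ and $L_j$ only. Then $a_{ij}\ge 1/2-t$ and $a_{12}+a_{13}+a_{23}\ge 3-2t$, so by symmetry we can assume that $a_{12}\ge 1-2t/3$.
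If $t\ge 1/2$, let $x_1$ and $x_2$ share further colors of measure $1-t$. If $t<1/2$, let them share further colors of measure $1/2$,
and let each of the other two pairs share further colors of measure $1/2-t$. Finally, complete the color set of $x_3$ arbitrarily from $L_3$.
The total measure used is at most $2-t\le 3/2$ in the first case and at most $3/2$ in the second one.
\end{proof}

Let $B$ be the union of the large cliques and let $H=G-B$. A \emph{port} is a vertex of $H$ with a neighbor in $B$.
We now cover each neighborhood in $H$ by small independent sets, using sets of size three sparingly.

\begin{lemma}\label{lemma-mu}
For every $v\in V(H)$, there is a non-negative weight function $\mu_v$ on the independent subsets of $N_H(v)$ of size at most three,
including the empty set, such that the following holds.
\begin{itemize}
\item[(a)] The total weight of $\mu_v$ is $3$, and for each $x\in N_H(v)$, the sets containing $x$ have total weight $1$.
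\item[(b)] If $x$ is a port, then $\sum_v\sum_{X\ni x,\,|X|=3}\mu_v(X)\le 4$.
\item[(c)] If $X$ is a set of three ports, then $\sum_v\mu_v(X)\le 2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N$ be the graph $G[N_G(v)]$, with isolated vertices added so that it has six vertices. Since $v\notin B$, the graph $N$ is $K_4$-free.
We define the weights on independent sets of $N$, and then intersect these sets with $V(H)$.
If the complement $\overline{N}$ has a fractional perfect matching, we use it as $\mu_v$.

Otherwise, by a theorem of Tutte~\cite{tutte}, some independent set $Z$ of $\overline{N}$ has fewer than $|Z|$ neighbors in $\overline{N}$.
Thus $Z$ is a clique of $N$ with at least $7-2|Z|$ common neighbors in $N$. If $|Z|\ge 3$, then $N$ contains $K_4$.
If $|Z|=2$, then the common neighbors are pairwise non-adjacent and $G$ contains an induced $K_3\vee\overline{K_3}$.
Hence $Z=\{v'\}$, where $v$ and $v'$ have degree six and the same closed neighborhood; in particular, $v'\in V(H)$.
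We call $Q=\{v,v'\}$ a \emph{twin pair}, and we let $J_Q=N-v'$. The graph $J_Q$ is triangle-free, and by Lemma~\ref{lemma-red}, it has maximum degree at most two and is not a $5$-cycle.
Consequently, distinct twin pairs are disjoint, and $J_Q$ can be partitioned into independent sets of sizes three and two.
Give weight $1$ to $\{v'\}$ and to both parts of such a partition, and let $\mu_v$ be the average over all such partitions.

Condition (a) is clear. A port has at most five neighbors in $H$, so it belongs to $J_Q$ for at most two twin pairs $Q$. This gives (b).

Condition (c) is clear unless $X$ has positive weight at two twin pairs $Q$ and $Q'$. In that case, consider the independent set $Y=V(J_Q)\setminus X$ of size two.
If $Y$ contained one vertex of $Q'$, it would contain both, which is impossible as they are adjacent.
Moreover, a vertex of $Y\cap B$ has no neighbor in $X$, since the two vertices of $Q$ are its only neighbors outside its large clique.
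Each $x\in X$ has four neighbors in $Q\cup Q'$ and one in $B$, and thus it has at most one neighbor in $Y$.
If some $x\in X$ has no neighbor in $Y$, we can move $x$ to $Y$. Otherwise, $J_Q$ has three edges and one of them forms a component,
whose ends we can exchange. In both cases we obtain a second partition of $J_Q$, so $\mu_v(X)\le 1/2$ for both $v\in Q$.
The same holds for $Q'$, and (c) follows.
\end{proof}

From now on, we only use that $\Delta(G)=6$, that $\chi_f(G)>11/2$, and the conclusions of Lemmas~\ref{lemma-ek} and \ref{lemma-mu}.
We attach pendant vertices so that all vertices of $B$ have degree exactly six. The new vertices $v$ are isolated in $H$, and these properties are
preserved if we set $\mu_v(\emptyset)=3$. The \emph{type} of a vertex of $B$ is the number of its neighbors in $H$, which is $0$, $1$ or $2$.

\section{Leaving room for the large cliques}\label{sec-chain}

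A \emph{state} is an independent set $S$ of $H$. A vertex of $B$ is \emph{blocked} in $S$ if it has a neighbor in $S$,
and a subset of $B$ is \emph{blocked} if all its vertices are. To \emph{clear} a vertex of $B$ means to remove all its neighbors from the state.

Fix a set $A\subseteq B$, and write $A_K=A\cap K$ for each large clique $K$. We say that $K$ is \emph{protected} if $|A_K|\ge 2$ and $A_K$ has no vertex of type $0$.
We define a continuous-time Markov chain in which the sets $A_K$ of protected cliques are rarely blocked. It depends on a parameter $\tau_v\ge 0$ for each $v\in V(H)$.
In a state $S$, the following \emph{moves} occur.
\begin{itemize}
\item \emph{Insertion.} Each vertex of $V(H)\setminus S$ with no neighbor in $S$ is added at rate $2$.
\item \emph{Exchange at $v\in S$.} For each set $X$, at rate $\mu_v(X)$, we remove $v$ and add all vertices of $X$ whose only neighbor in $S$ was $v$.
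\item \emph{Deletion.} Each $v\in S$ is removed at rate $\tau_v$.
\end{itemize}
A move adds at most three vertices, and the exchanges at each $v\in S$ have total rate $3$. A vertex $x\notin S$ is added
by an insertion of rate $2$ if it has no neighbor in $S$, by exchanges of total rate $1$ if it has one, and not at all otherwise.

For each protected clique $K$ and each state $S$ in which $A_K$ is not blocked, fix an unblocked vertex of $A_K$ of the smallest possible type $e$, and call it the \emph{pivot}.
A move \emph{threatens} $K$ if it would change $A_K$ from unblocked to blocked. For such a move, let $I$ be the set it adds,
let $s$ be the number of vertices of $A_K$ with no neighbor in $I$, and let $r=2$ for an insertion and $r=1$ for an exchange.
Together with the move, we clear at most one of these $s$ vertices, each with probability $\min\bigl(\frac1s,\frac1{er}\bigr)$.
This is done independently for all threatened cliques. The repair of $K$ \emph{fails} if none of its vertices is cleared, which has probability
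\begin{equation}\label{eq-fail}
\max\Bigl(0,1-\frac{s}{er}\Bigr).
\end{equation}
Note that no repair removes a vertex of $I$.

Every move that threatens $K$ adds one of the $e$ neighbors of the pivot in $H$. The moves adding a given one of them
cause a given vertex of $A_K$ to be cleared at rate at most $1/e$. Hence, repairs clear each vertex of $A_K$ at rate at most $1$.
To complete the definition of the chain, we add transitions that just clear a single vertex, so that
\emph{in every state, each vertex of $A_K$ is cleared at total rate exactly $1$} for every protected $K$.

We normalize stationary measures $m$ of the chain to have total mass $11/2$, and write $m_v$ for the measure of the states containing $v$.

\begin{lemma}\label{lemma-stat}
For some choice of the parameters $\tau_v$, the chain has a stationary measure $m$ with $m_v=1$ for all $v\in V(H)$.
\end{lemma}
\begin{proof}
Let $0<\delta<1$. For $\tau\in[\delta,9]^{V(H)}$, the empty state is reachable from every state, so the stationary measure is unique and depends continuously on $\tau$.
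Consider the map that replaces each $\tau_v$ by the point of $[\delta,9]$ nearest to $\tau_v+m_v-1$, and take a fixed point given by Brouwer's theorem.
There, $m_v>1$ implies $\tau_v=9$, and $m_v<1$ implies $\tau_v=\delta$.

By stationarity, each vertex is added as often as it is removed. If $\tau_v=9$, this gives $9m_v\le 2(11/2-m_v)$, that is, $m_v\le 1$.
Hence $m_v\le 1$ for all $v$. Now suppose that $\tau_v=\delta$, and let $d=\deg_H(v)$. In a state $S$ not containing $v$, the vertex $v$ is added at rate at least $2-|N_H(v)\cap S|$.
In a state containing $v$, it has no neighbor in $S$, and it is removed at rate at most $3+\delta+(6-d)$, since it has at most $6-d$ neighbors in $B$. Therefore,
$$(9-d+\delta)m_v\ge 2(11/2-m_v)-\sum_{x\in N_H(v)}m_x\ge 11-d-2m_v,$$
and $m_v\ge\frac{11-d}{11-d+\delta}\ge\frac{5}{5+\delta}$. The lemma follows by taking a limit point of the pairs $(\tau,m)$ as $\delta\to 0$.
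\end{proof}

Fix such a measure $m$. The \emph{drift} of a function $\Phi$ in a state $S$ is the sum of $\Phi(S')-\Phi(S)$ over all transitions from $S$ to $S'$, weighted by their rates.
By stationarity, the integral of the drift with respect to $m$ is zero.

Consider a protected clique $K$ such that $A_K$ has $p$ vertices of type $2$ and $i$ vertices of type $1$, and let $n=p+i$.
By Lemma~\ref{lemma-ek}, these vertices have pairwise disjoint neighborhoods in $H$.
Let $b(S)$ be the number of blocked vertices of type $2$ in $A_K$, and let $D(S)$ be the number of vertices of $A_K$ with two neighbors in $S$.
Define $\Phi(S)=1+D(S)/3$ if $A_K$ is blocked, and $\Phi(S)=0$ otherwise. Let $c(S)$ be the drift of $\Phi$.
Removing vertices never increases $\Phi$, so we can ignore clearings in other cliques when bounding $c(S)$ from above.

\begin{lemma}\label{lemma-drift}
The following holds for every state $S$.
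\begin{itemize}
\item[(a)] If $A_K$ is blocked, then $c(S)\le-(3p+4i)$.
\item[(b)] If the pivot has type $2$, then $c(S)\le(5-n)(1+b(S)/3)$.
\item[(c)] Suppose that the pivot has type $1$. If $n\ge 4$, then $c(S)=0$, and if $n=2$, then $c(S)\le 1+p/3$.
If $n=3$, then $c(S)\le T(S)+b(S)/3$, where $T(S)$ is the total rate of exchanges that add a neighbor of every vertex of $A_K$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) No move threatens $K$ in $S$. Hence the clearings of vertices of $A_K$ and the exchanges at their neighbors are distinct transitions,
and we can bound the contribution of each $u\in A_K$ separately. Unblocking $u$ decreases $\Phi$ by at least $1$, so clearing $u$ contributes at most $-1$.
If $u$ has type $1$, the exchanges at its neighbor contribute at most $-3$ more. If $u$ has type $2$, with neighbors $x\in S$ and $y$ in $H$, then the moves contribute at most $-2$ more:
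\begin{itemize}
\item If $y\in S$, then the exchanges at $x$ and $y$ have total rate $6$, and each of them removes the term $1/3$ due to $u$.
\item If $y\notin S$ and $xy\in E(H)$, then the exchanges at $x$ that do not add $y$ have total rate at least $2$, and they unblock $u$. No move gives $u$ two neighbors in the state.
\item If $y\notin S$ and $xy\notin E(H)$, then all exchanges at $x$ unblock $u$, while $y$ is added at rate at most $2$. The contribution is at most $-3+2/3$.
\end{itemize}

In (b) and (c), only threatening moves whose repair fails contribute to $c(S)$. Write $b=b(S)$.
If the added set $I$ contains at most one neighbor of each vertex of $A_K$, then the new value of $\Phi$ is at most $1+b/3$.

(b) It suffices to show that the moves adding a given neighbor of the pivot contribute at most $\frac{5-n}{2}(1+b/3)$.
An insertion has rate $2$ and $s=n-1$, so by (\ref{eq-fail}) its repair fails with probability $(5-n)/4$, as required.
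The exchanges have total rate at most $1$ and $s\ge n-3$, so their repair fails with probability at most $(5-n)/2$.
This suffices unless $I$ contains both neighbors of some vertex of $A_K$. In that case, the new value of $\Phi$ is at most $1+(b+1)/3\le\frac43(1+b/3)$.
However, now $s\ge n-2$, and the repair fails with probability at most $\max\bigl(0,\frac{4-n}{2}\bigr)\le\frac34\cdot\frac{5-n}{2}$.

(c) By (\ref{eq-fail}), the repair of an insertion fails with probability $1/2$ if $n=2$, and never if $n\ge 3$. The repair of an exchange fails only if $s=0$, which requires $n\le 3$.
The bounds follow, since $\Phi\le 1+p/3$ and $T(S)\le 1$.
\end{proof}

Let $g_p(i)$ be given by the following table, with $g_p(i)=0$ for all other non-negative integers $p$ and $i$. Observe that each $g_p$ is a convex function of $i$.
$$\begin{array}{c|cccc}
 & i=0 & i=1 & i=2 & i=3\\ \hline
p=0 & 5.5 & 1 & 0.62 & 0.24\\
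p=1 & 2 & 0.9 & 0.46 & 0.07\\
p=2 & 1.87 & 0.6 & 0.09 & 0\\
p=3 & 1.16 & 0.12 & 0 & 0\\
p=4 & 0.57 & 0 & 0 & 0
\end{array}$$

\begin{lemma}\label{lemma-table}
Let $K$ be a large clique. If $A_K$ consists of $p$ vertices of type $2$ and $i$ vertices of type $1$, then
the states in which $A_K$ is blocked have measure $U\le g_p(i)$.
\end{lemma}
\begin{proof}
A vertex of type $e$ is blocked in states of measure at most $e$. This settles the case $n=p+i\le 1$, so we can assume that $K$ is protected.
All integrals below are taken with respect to $m$ over the states in which $A_K$ is not blocked. By stationarity and Lemma~\ref{lemma-drift}(a),
$$(3p+4i)U\le\int c.$$
We bound the right-hand side by Lemma~\ref{lemma-drift}(b) and (c), using $\int b\le p(2-U)$. If $n=5$, we obtain $U=0$. If $i=0$, we obtain
$$3pU\le(5-p)\Bigl(\frac{11}{2}-U+\frac{p(2-U)}{3}\Bigr),$$
which bounds $U$ by $41/22$, $15/13$ and $49/86$ for $p=2$, $3$ and $4$, respectively.

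Hence, suppose that $i\ge 1$. The pivot has type $2$ only if all vertices of $A_K$ of type $1$ are blocked. Such states have measure at most $1-U$,
and they satisfy $b\le p-1$ and thus $c\le(5-n)(p+2)/3$. For $n=4$, this gives $U=0$ if $p=0$, and $(16-p)U\le(p+2)(1-U)/3$ otherwise.
The resulting bounds for $p=1$, $2$ and $3$ are $1/16$, $2/23$ and $5/44$.

For $n=3$, Lemma~\ref{lemma-mu}(b), applied to the neighbor in $H$ of a vertex of type $1$, gives $\int T\le 4$, since $m_v=1$ for all $v$. If $i=3$, then Lemma~\ref{lemma-mu}(c) gives $\int T\le 2$.
We obtain the following inequalities.
$$\begin{array}{lll}
(p,i)=(0,2): & 8U\le\frac{11}{2}-U, & \text{so } U\le 11/18;\\[3pt]
(p,i)=(1,1): & 7U\le 3(1-U)+\frac43\cdot\frac92, & \text{so } U\le 9/10;\\[3pt]
(p,i)=(0,3): & 12U\le 2, & \text{so } U\le 1/6;\\[3pt]
(p,i)=(2,1): & 10U\le\frac83(1-U)+4+\frac23(2-U), & \text{so } U\le 3/5.
\end{array}$$

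The last case is $(p,i)=(1,2)$. Let $x$ and $y$ be the neighbors in $H$ of the two vertices of type $1$, and let $a$ be the measure of the states containing both $x$ and $y$.
The chain leaves this set of states at rate at least $8$, by the exchanges at $x$ and $y$ and by clearing the two vertices of type $1$.
These transitions are distinct, because an exchange at $x$ or $y$ does not threaten $K$.
The chain enters this set at rate at most $2$ from states containing exactly one of $x$ and $y$, and at rate at most $1$ from states containing neither.
Hence $8a\le 2(2-2a)+(7/2+a)$, that is, $a\le 15/22$. The pivot has type $2$ in states of measure $a-U$, and so
$11U\le 2(a-U)+4+(2-U)/3$. It follows that $U\le 199/440<0.46$.
\end{proof}

We need one more estimate, which does not depend on the repairs.

\begin{lemma}\label{lemma-four}
If $R$ is a set of four vertices of type $2$ in a large clique, then the states in which $R$ is blocked have measure at most $1$.
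\end{lemma}
\begin{proof}
Let $\mathcal{R}$ be the set of these states, and let $Z(S)$ be the number of vertices of $S$ with a neighbor in $R$. The integral of $Z$ over all states is $8$.
In a state of $\mathcal{R}$, exactly $8-Z$ vertices of $R$ have just one neighbor in the state. For each of them, the exchanges at this neighbor unblock it at rate at least $2$.
Hence, the chain leaves $\mathcal{R}$ at rate at least $2(8-Z)$.

To enter $\mathcal{R}$ from another state, the chain must add a neighbor of a fixed unblocked vertex of $R$, which happens at rate at most $4$.
If $Z=1$, it can only enter by an exchange, so the rate is at most $2$. If $Z=0$, it cannot enter, as a move adds at most three vertices.
Thus, the rate of entering is always at most $2Z$. By stationarity, $\int_{\mathcal{R}}(8-Z)\le 8-\int_{\mathcal{R}}Z$, and $m(\mathcal{R})\le 1$.
\end{proof}

\section{Edges between the large cliques}\label{sec-between}

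We now choose the set $A$ at random, so that no edge joins two of its vertices in different large cliques.
For each large clique $K$ and each $e\in\{0,1\}$, list the vertices of $K$ of type $e$ in a uniformly random order $u_1,\ldots,u_q$,
and choose a number $t(u_j)$ uniformly from the interval $\bigl(\frac{j-1}{q},\frac{j}{q}\bigr)$. All these choices are made independently.
Note that each vertex $u$ of type $0$ or $1$ has $t(u)$ uniformly distributed in $(0,1)$.
Let $A$ consist of all vertices of type $2$, and of all other vertices $u\in B$ such that $t(u)<t(y)$ for every neighbor $y$ of $u$ in a different large clique.

By Lemma~\ref{lemma-ek}, the two outside neighbors of a vertex of type $0$ lie in distinct cliques. Hence, given the values of $t$ on $K$,
a vertex $u\in K$ of type $e\le 1$ belongs to $A$ with probability $(1-t(u))^{2-e}$. Without conditioning, the probability is $1/2$ for type $1$ and $1/3$ for type $0$.

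We use the following facts about negatively associated (NA) random variables. The first three are due to Joag-Dev and Proschan~\cite{jp}, and the last one to Shao~\cite[Theorem 1]{shao}.
\begin{itemize}
\item The entries of a uniformly random permutation are NA, and a union of independent NA families is NA.
\item Functions of disjoint subfamilies of an NA family are NA, provided that all of them are non-decreasing or all are non-increasing.
\item NA indicators $X_j$ satisfy $\Pr(\text{all }X_j=0)\le\prod_j\Pr(X_j=0)$.
\item If $X_j$ are bounded and NA, $X_j^*$ are independent with the same individual distributions, and $g$ is convex, then $\E g(\sum_j X_j)\le\E g(\sum_j X^*_j)$.
\end{itemize}
The first two facts show that the values of $t$ are NA. For $u\in K$, let $X_u$ be the indicator of the event $u\in A$.
Unless it is constant, it is a non-decreasing function of $-t(u)$ and of the values of $t$ at the neighbors of $u$ in $B\setminus K$. Distinct vertices of $K$ have disjoint sets of such neighbors.
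Therefore, the indicators $(X_u)_{u\in K}$ are NA, both with and without conditioning on the values of $t$ on $K$.

For each outcome $A$, fix a measure $m$ as in Lemma~\ref{lemma-stat}. For $R\subseteq B$, let $\beta(R)$ be the expected measure of the states in which $A\cap R$ is blocked.

\begin{lemma}\label{lemma-half}
Every large clique $K$ satisfies $\beta(K)\le 1/2$.
\end{lemma}
\begin{proof}
Let $K$ have $p$, $h$ and $\ell$ vertices of types $2$, $1$ and $0$, respectively. Let $Y$ be the number of vertices of type $1$ in $A_K$ plus five times the number of those of type $0$.
A vertex of type $0$ is never blocked, so Lemma~\ref{lemma-table} gives $\beta(K)\le\E g_p(Y)$.

Extend $g_p$ piecewise linearly. As it is convex, after conditioning on the values of $t$ on $K$ we can replace the indicators $X_u$ by independent ones without decreasing $\E g_p(Y)$.
Next, keep the two orderings in $K$ fixed, and average each $t(u)$ over its interval. The indicators remain independent. Their success probabilities become
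$\frac{2j-1}{2h}$ for $j=1,\ldots,h$ at the vertices of type $1$, and $\frac{3j^2-3j+1}{3\ell^2}$ for $j=1,\ldots,\ell$ at the vertices of type $0$. Hence,
\begin{equation}\label{eq-beta}
\beta(K)\le q_\ell\sum_{i=0}^h P_h(i)g_p(i),\qquad\text{where}\quad q_\ell=\prod_{j=1}^\ell\Bigl(1-\frac{3j^2-3j+1}{3\ell^2}\Bigr)
\end{equation}
and $P_h$ is the distribution of the number of successes among the indicators of type $1$. Explicitly, $q_0=1$, $q_1=2/3$, $q_2<0.382$, $q_3<0.212$, $q_4<0.116$, $q_5<0.064$, and
\begin{gather*}
P_0=(1),\quad P_1=\tfrac12(1,1),\quad P_2=\tfrac1{16}(3,10,3),\quad P_3=\tfrac1{72}(5,31,31,5),\\
P_4=\tfrac1{4096}(105,988,1910,988,105),\\
P_5=\tfrac1{20000}(189,2433,7378,7378,2433,189).
\end{gather*}
Substituting into (\ref{eq-beta}) with $h=5-p-\ell$ and rounding up gives the following bounds.
$$\begin{array}{c|cccccc}
 & \ell=0 & \ell=1 & \ell=2 & \ell=3 & \ell=4 & \ell=5\\ \hline
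p=0 & 0.491 & 0.487 & 0.419 & 0.376 & 0.377 & 0.352\\
p=1 & 0.500 & 0.487 & 0.392 & 0.308 & 0.232 & \\
p=2 & 0.427 & 0.495 & 0.472 & 0.397 & & \\
p=3 & 0.293 & 0.427 & 0.444 & & & \\
p=4 & 0.285 & 0.380 & & & & \\
p=5 & 0 & & & & &
\end{array}$$
The exact value of the largest entry is $2046.96/4096<1/2$.
\end{proof}

\begin{lemma}\label{lemma-minus}
If $K$ is a large clique and $z\in K$, then $\beta(K\setminus\{z\})\le 3/2$.
\end{lemma}
\begin{proof}
Let $R=K\setminus\{z\}$. If all vertices of $R$ have type $2$, we apply Lemma~\ref{lemma-four}.
Otherwise, we only use that $A\cap R$ is blocked in states of measure at most $e$ whenever it contains a vertex of type $e$.
If $R$ contains vertices of types $2$ and $1$, this gives $\beta(R)\le\frac12\cdot 1+\frac12\cdot 2$. If it contains vertices of types $2$ and $0$, it gives $\beta(R)\le\frac23\cdot 2$.
Finally, suppose that $R$ has $\ell$ vertices of type $0$ and $4-\ell$ vertices of type $1$. By negative association,
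\begin{align*}
\beta(R)&\le\Pr(A\cap R\text{ has no vertex of type }0)+\tfrac92\Pr(A\cap R=\emptyset)\\
&\le(2/3)^\ell\bigl(1+\tfrac92\cdot 2^{\ell-4}\bigr),
\end{align*}
which is less than $1.3$ for $\ell=0,\ldots,4$.
\end{proof}

\section{Proofs of the main results}\label{sec-main}

The reduction to $\Delta=6$ is as in~\cite{klp}, and it relies on the following theorem of King.

\begin{lemma}[\cite{king}]\label{lemma-hit}
Every graph $F$ with $\omega(F)>\frac23(\Delta(F)+1)$ has an independent set that meets all its maximum cliques.
\end{lemma}

Our estimates control how often a large clique can be used, but not how these occasions are divided among its vertices. Linear programming duality shows that this is enough.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that the theorem fails for $\Delta=6$. Let $G$ be the graph studied in the previous sections, and let $k=\chi_f(G)>11/2$.
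We view an optimal fractional coloring as a measure of total mass $k$ on the independent sets of $G$, in which the sets containing any given vertex have measure $1$.
By duality, there are non-negative vertex weights $w$ with $w(V(G))=k$ and $w(I)\le 1$ for every independent set $I$. Every set in the support of the coloring has weight exactly $1$.

Consider a large clique $K$, let $u\in K$ have the largest weight $W$, and let $z_K\in K$ have the smallest weight. We claim that all vertices of $K\setminus\{z_K\}$ have weight $W$.
We can assume that $W>0$. If a set $I$ in the support contains no neighbor of $u$ outside $K$, then it contains a vertex of $K$ of weight $W$, as otherwise the independent set $(I\setminus K)\cup\{u\}$ would be heavier.
Such sets $I$ have measure at least $k-2>3$. Hence, at least four vertices of $K$ have weight $W$, as claimed.

Now choose $A$ as in Section~\ref{sec-between}, and then choose a state $S$ from the corresponding probability distribution $\frac{2}{11}m$.
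For each large clique $K$ such that $A_K$ is not blocked in $S$, add one unblocked vertex of $A_K$, different from $z_K$ if possible.
By the choice of $A$, the resulting set $I$ is independent. Lemma~\ref{lemma-stat} gives $\frac{11}{2}\E w(S)=w(V(H))$. By Lemmas~\ref{lemma-half} and \ref{lemma-minus}, each large clique $K$ satisfies
\begin{align*}
\tfrac{11}{2}\E w(I\cap K)&=w(z_K)\bigl(\tfrac{11}{2}-\beta(K)\bigr)+(W-w(z_K))\bigl(\tfrac{11}{2}-\beta(K\setminus\{z_K\})\bigr)\\
&\ge 5w(z_K)+4(W-w(z_K))=w(K).
\end{align*}
Therefore, $k=w(V(G))\le\frac{11}{2}\E w(I)\le\frac{11}{2}$, a contradiction.

For $\Delta\ge 7$, we use induction on $\Delta$. Let $G$ satisfy the assumptions of the theorem. Since $\Delta-1>\frac23(\Delta+1)$, Lemma~\ref{lemma-hit} shows that some maximal independent set $I$ of $G$ meets all
cliques of size $\Delta-1$, if there are any. Then $\Delta(G-I)\le\Delta-1$ and $\omega(G-I)\le\Delta-2$, and thus $\chi_f(G)\le\chi_f(G-I)+1\le\Delta-1/2$.
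\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sharp}]
Both lower bounds follow from Theorem~\ref{thm-main}, since $\chi_f(G)\ge|V(G)|/\alpha(G)$. For the upper bounds, we use the examples listed in~\cite{ek}.
Replace the vertices of a $5$-cycle by cliques of sizes $(2,2,2,2,3)$, $(3,2,3,2,3)$ or $(3,3,3,3,3)$ for $\Delta=6$, $7$ or $8$, respectively, and join consecutive cliques completely.
The resulting connected graph has maximum degree $\Delta$, clique number at most $\Delta-1$, independence number $2$, and $2\Delta-1$ vertices.
\end{proof}

\end{document}
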